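\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}

\title[GOF-knots related by crossing changes and twists]
{Complete classification of GOF-knots\\ related by crossing changes and twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed oriented $3$-manifolds that contain more than one genus one fibered knot, and list their knots. We use this to decide which genus one fibered knots are related by any number of crossing changes or twists, and to classify the null-homologous twists, on any number of strands, between two such knots.
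\end{abstract}
\maketitle

\section{Introduction}

A knot in a closed oriented $3$-manifold is a \emph{genus one fibered knot} (GOF-knot) if it is the binding of an open book whose page is a torus with one hole. Knots and links are \emph{equivalent} if they correspond under an orientation preserving homeomorphism of the ambient manifolds. We write $\cong$ for this relation, and also for orientation preserving homeomorphism of manifolds.

Let $L$ be a circle that misses a knot $K\subset M$ and bounds a disk in $M$. A \emph{twist of order $q\neq0$ along $L$} is $-1/q$ surgery on $L$. It is \emph{null-homologous} if $K$ meets the disk algebraically zero times. It is a \emph{generalized crossing change} if $K$ meets the disk in just two points, of opposite signs, and a \emph{classical} one if also $|q|=1$. Two twists are \emph{equivalent} if their orders agree and their links $K\cup L$ are equivalent.

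Morimoto \cite{Mor} began the count of GOF-knots in lens spaces, and Baker \cite{Bak} finished it, using the fact that a lens space is the double branched cover of only one link. Sekino \cite{Sek} treated all manifolds with a reducible genus two Heegaard splitting. For a general manifold, Ishihara and Rathbun \cite{IR} classified the single generalized crossing changes between distinct GOF-knots. In this paper, we classify all pairs of GOF-knots that lie in the same manifold, with no assumption on how they are related. We then extend the theorem of \cite{IR} to arbitrary sequences of twists, and to twists on any number of strands.

Let $x,y$ be the right-handed Dehn twists about curves $\alpha,\beta$ meeting once in the page, and put $\Delta=(xy)^3$. Let $K(h)\subset M(h)$ be the GOF-knot with monodromy $h$, and let $L_n$ be $n$-surgery on the unknot. Table \ref{table} lists pairs of GOF-knots with a common ambient manifold (see the Appendix). Rows (1)--(3) are the pairs which \cite[Theorem 1.1]{IR} joins by generalized crossing changes, of orders $\pm2$, $\pm1$ and $\pm1$. (The orientation convention there is opposite to ours, but each row is closed under taking mirror images.)

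\begin{table}[h]
\begin{tabular}{c|cc|l}
 & $h$ & $h'$ & $M(h)\cong M(h')$\\ \hline
(1) & $x^ny$ & $x^ny^{-1}$ & $L_n$\\
(2) & $x^ny^2$ & $x^ny^{-2}$ & $L_n\,\#\,\RP$\\
(3) & $\Delta x^{n-2}$ & $\Delta^{-1}x^{n+2}$ & $\RP\#\RP$, $L_{\pm4}$, or a prism manifold\\
(4) & $\Delta^2x^ny$ & $\Delta^{-2}x^ny^{-1}$ & $n$-surgery on the figure-eight knot\\
(5) & $\Delta^{-2}x^5y^2$ & $\Delta^2x^{-5}y^{-2}$ & $L(10,3)$\\
(6) & $\Delta^{-2}x^5$ & $\Delta^2x^{-5}$ & the torus bundle with monodromy of trace $-3$
\end{tabular}
\medskip
\caption{Pairs of GOF-knots. Here $n$ is any integer.}\label{table}
\end{table}

\begin{thm}\label{thm:main}
Two inequivalent GOF-knots have the same oriented ambient manifold if and only if they are joined by a chain of pairs from Table \ref{table}.
\end{thm}

Comparing the manifolds in the table gives the number of GOF-knots.

\begin{cor}\label{cor:count}
Up to equivalence, $\RP$ contains exactly four GOF-knots, and each of $S^3$, $L_4$, $L_{-4}$ and $\RP\#\RP$ contains exactly three. Every other manifold in Table \ref{table} contains exactly two, and every remaining closed oriented $3$-manifold contains at most one.
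\end{cor}

In particular, the only hyperbolic manifolds with two GOF-knots are integral surgeries on the figure-eight knot. In the next theorem, the twists may have any orders and linking numbers, and the intermediate knots are arbitrary.

\begin{thm}\label{thm:sequences}
For inequivalent GOF-knots $K$ and $K'$, the following are equivalent.
\begin{itemize}
\item[(a)] A finite sequence of twists turns $K$ into a knot equivalent to $K'$.
\item[(b)] A finite sequence of classical crossing changes does so.
\item[(c)] $K$ and $K'$ are joined by one or two pairs from rows {\rm(1)--(3)}, or they form the pair {\rm(5)}.
\end{itemize}
\end{thm}

The last theorem classifies the moves themselves. Its special case of two strands and distinct knots is \cite[Theorem 1.1]{IR}.

\begin{thm}\label{thm:twists}
Suppose that a null-homologous twist along $L$ turns a GOF-knot $K$ into a GOF-knot $K'$, and that $L$ bounds no disk in the complement of $K$. Then $K\not\cong K'$, the two knots form a pair from rows {\rm(1)--(3)}, and the twist is equivalent to the generalized crossing change between them given in \cite{IR}.
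\end{thm}

\begin{example}
The two GOF-knots in $L(10,3)$ are mirror images, so they count as one in \cite{Bak}. By Theorems \ref{thm:sequences} and \ref{thm:twists}, they are the only two GOF-knots that can be joined by generalized crossing changes, but not through GOF-knots.
\end{example}

\begin{rem}
The idea behind Section \ref{sec:generic} is Greene's \cite{Gre}. He proved that alternating links with the same double branched cover are mutants, by gluing a lattice of one link to a complementary lattice of the other and using that every short characteristic covector comes from a vertex of the unit cube. Our branch sets are closed $3$-braids, usually not alternating, and this property can fail. We show that it fails for at most one class, and that this still suffices. The definite fillings we use are from Simone \cite{Sim}.
\end{rem}

Section \ref{sec:background} fixes notation and divides monodromies into three classes. Sections \ref{sec:generic} and \ref{sec:special} treat these classes, proving Theorem \ref{thm:main} and Corollary \ref{cor:count}. Theorems \ref{thm:sequences} and \ref{thm:twists} are proved in Section \ref{sec:twists}. The Appendix verifies the homeomorphisms in Table \ref{table}.

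\section{Definitions and Background}\label{sec:background}

\subsection{Monodromies}
Let $F$ be the page, and put $z=y^{-1}$. The mapping class group of $F$ is the braid group on $x,y$. The element $\Delta$ is central. Its square is the boundary twist and generates the kernel of the action on $H_1(F)$. There $x,z,\Delta$ act as
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, $-I$.
We write $\sim$ for conjugacy, $\omega(h)$ for the exponent sum in $x,y$, and $N(h)=2-\tr h$. The group $H_1(M(h))$ has order $|N(h)|$, or is infinite if $N(h)=0$. For the right-handed twist $D_c$ about a nonseparating curve $c$, the function $r\mapsto N(D_c^rh)$ is affine, and is constant exactly when $h$ preserves $c$. Also
\begin{equation}\label{eq:trace}
N(D_c^rx^n)=rn\,(c\cdot\alpha)^2.
\end{equation}

Every genus one Seifert surface of a GOF-knot is a fiber. Any two fibers differ by isotopy and, when $b_1(M)>0$, by Dehn twists along tori $c\times S^1$ in the exterior. So $K(h)\cong K(h')$ exactly when $h'$ is conjugate to $h$ or to the word $h$ read backwards. Thus $\omega$ is an invariant of the knot. The mirror image of $K(h)$ is $K(h^{-1})\subset -M(h)$.

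The element $S=xyx$ conjugates $x$ and $y$ to each other, and satisfies $S^2=\Delta$ and $z=xS^{-1}x$. Substituting for $z$ gives, for all integers $a,b$,
\begin{equation}\label{eq:conj}
x^ay^b\sim\Delta x^{a-2}zx^{b-2}z,\qquad x^ay\sim\Delta x^{a-4}z.
\end{equation}

By Murasugi \cite{Mur}, every monodromy is conjugate to $\Delta^kx^m$, to $\Delta^kx^{-a}y^{-1}$ with $1\le a\le3$, or to $\Delta^kw$, where $w$ is a positive word containing both $x$ and $z$. The last case is the pseudo-Anosov one, and there $k$ and the cyclic word $w$ are unique. We then let $n$ and $m$ be the numbers of letters $x$ and $z$ in $w$, let $s$ be the number of cyclic \emph{runs} (maximal blocks) of each letter, and put $\ep=(-1)^k$. We call a monodromy
\begin{itemize}
\item \emph{generic} if it is conjugate to $\Delta^kw$ with $\ep=1$ and $s\ge2$, or with $\ep=-1$ and $n,m\ge3$;
\item \emph{elementary} if it is conjugate to $\Delta^{2j}x^ay^b$ with $ab\ne0$, or to $\Delta^kx^m$ with $k$ odd;
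\item \emph{degenerate} if it is conjugate to $\Delta^{2j}x^m$.
\end{itemize}
By \eqref{eq:conj} and its inverse, these classes cover all monodromies. The degenerate ones are those with $N=0$. Generic ones have $|N|\ge5$, and any monodromy with $|N|\ge5$ is pseudo-Anosov.

\subsection{Surgery descriptions}
The manifold $M(\Delta^{2j}h)$ is $-1/j$ surgery on $K(h)$. Let $\lambda$ be the Casson--Walker invariant, normalized to be $1$ on $+1$ surgery on the right-handed trefoil. When $N(h)\neq0$, the normalized Alexander polynomial of $K(h)$ is $(t-\tr h+t^{-1})/N(h)$, so the surgery formula \cite{Wal} gives
\begin{equation}\label{eq:walker}
\lambda(M(\Delta^{2j}h))=\lambda(M(h))-j/N(h).
\end{equation}

Let $Y(r_1,r_2,r_3)$ denote surgery on the Borromean rings; it is symmetric in the $r_i$. Then
\begin{equation}\label{eq:borromean}
M(\Delta^{2j}x^ay^b)=Y(a,b,-1/j),
\end{equation}
and the binding is the core of the third solid torus (see \cite[Section 3.3]{IR} for $j=0$). The first two cores are isotopic to $\alpha$ and $\beta$ on pages. In particular $M(x^ay^b)=L_a\#L_b$.

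Finally, let $w=xz^{b_1}\cdots xz^{b_n}$, with $b_i\ge0$ not all zero. By \cite[Section 1]{Sim}, for $n\ge2$ the manifold $M(\Delta^kw)$ is surgery on the $n$-component chain link with $k$ half twists, with coefficients $-(b_i+2)$. For $n=1$ it is surgery on a knot in $S^3$ with coefficient $-(b_1+2-2\ep)$.

\subsection{Lattices and characteristic vectors}
Lattices are integral and positive definite, and the \emph{norm} of $v$ is $|v|^2=v\cdot v$. \emph{Roots} have norm $2$. We write $\langle a\rangle$ for the rank one lattice with a generator of norm $a$, and $\mathsf A_r$ for the usual root lattice. A lattice splits uniquely into indecomposable orthogonal summands. Let $\rho(\Lambda)$ be the corank of the span of the vectors of norm at most $2$. We call $\Lambda$ \emph{solid} if it is indecomposable, $\rk\Lambda\ge2$ and $\rho(\Lambda)\ge1$.

A covector $\chi\in\Lambda^*$ is \emph{characteristic} if $\chi\cdot v\equiv|v|^2 \pmod 2$ for all $v\in\Lambda$. A \emph{class} is an equivalence class of these modulo $2\Lambda$. We call $\chi$ \emph{short} if it has least norm in its class; equivalently, $|\chi\cdot v|\le|v|^2$ for all $v\in \Lambda$. Let $D(\Lambda)$ be the sum of $(|\chi|^2-\rk\Lambda)/8$ over one short $\chi$ from each class.

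A \emph{lattice pair} $(A,B)$ consists of two sublattices of some $\Z^\ell$, each the orthogonal complement of the other. An isomorphism of lattice pairs is a signed permutation of coordinates matching the two sublattices in order. A \emph{vertex} is an element of $\{\pm1\}^\ell$. A class of $A$ is \emph{covered} if it contains the projection of a vertex. Define the \emph{defect}
\[\df(A,B)=D(A)+D(B).\]
The following is a quantitative form of the discussion in \cite[Section 2]{Gre}.

\begin{lem}\label{lem:cube}
Vertices project to short covectors of $A$, and every short covector in a covered class is the projection of a vertex. Moreover,
$\df(A,B)=\sum\min(|\xi|^2-\ell)/8$, where the sum is over the classes of $A$, and the minimum is over the vectors $\xi$ with odd entries that project into the class. So the defect is an integer, and is at least the number of uncovered classes.
\end{lem}

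\begin{proof}
The projection $\Z^\ell\to A^*$ is onto, with kernel $B$. Hence the vectors with odd entries that project into a given class of $A$ form one coset of $2(A\oplus B)$. This coset is the orthogonal sum of the class and a class of $B$, and this matches the classes of $A$ and $B$ bijectively. The vectors of least norm in the coset are the sums of two short covectors. Finally, $(|\xi|^2-\ell)/8$ is a non-negative integer which vanishes exactly at the vertices.
\end{proof}

\section{Generic Monodromies}\label{sec:generic}

In this section, we show that a GOF-knot with generic monodromy is the only one in its manifold. We first attach a lattice pair to each pseudo-Anosov monodromy. We then show that this pair is rigid and determines the word $w$. Finally, we apply Donaldson's theorem.

\subsection{Standard pairs}
Fix $w=xz^{b_1}\cdots xz^{b_n}$ and $\ep=\pm1$, and put $\ell=n+m$. Repeat $w$ periodically, so that its letters have positions $u\in\Z$. Extend the standard basis of $\Z^\ell$ by $e_{u+\ell}=\ep e_u$. Let $u^+$ be the first position after $u$ with the same letter, and set
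\[r_u=e_u+e_{u+1}+\dots+e_{u^+-1}-e_{u^+}.\]
Let $A$ be spanned by the $r_u$ with $u$ an $x$-position, and $B$ by those with $u$ a $z$-position. Exchanging the two letters exchanges $A$ and $B$, so each statement about $A$ has a counterpart for $B$. The generators of $A$ are
\begin{equation}\label{eq:standard}
v_i=g_i-g_{i+1}+f_i,\qquad g_{i+n}=\ep g_i,\quad v_{i+n}=\ep v_i.
\end{equation}
Here $g_i$ is the basis vector of the $i$th letter $x$, and $f_i$ is the sum of the $b_i$ basis vectors that follow it.

Write the runs in order as $X_1,Z_1,X_2,Z_2,\dots$, and put $\xi_u=\xi\cdot e_u$. A vector $\xi$ is orthogonal to $B$ exactly when
\begin{equation}\label{eq:runs}
\xi_u \text{ has a constant value } t_i \text{ on each } Z_i,\qquad \sum_{u\in X_i}\xi_u=t_i-t_{i-1}.
\end{equation}
Here $t_{i+s}=\ep t_i$. The $v_i$ satisfy \eqref{eq:runs}. Conversely, given a solution, we can make all $t_i$ vanish by subtracting multiples of those $v_j$ with $b_j>0$. What remains is a combination of the other $v_j$. Thus $A=B^\perp$, and likewise $B=A^\perp$. Counting ranks shows that $v_1,\dots,v_n$ is a basis of $A$. We call $P(w,\ep)=(A,B)$ a \emph{standard pair}.

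We need one other kind. Let $g$ be a basis vector, and split the other basis vectors into three nonempty blocks, with at least four vectors in all. Let $F_1,F_2,F_3$ be the sums over the blocks, and let $\Theta$ be spanned by the three vectors $g+F_i$. We call $(\Theta,\Theta^\perp)$ a \emph{theta pair}.

\begin{lem}\label{lem:structure}\leavevmode
\begin{enumerate}
\item The nonzero vectors of norm at most $2$ in $A$ are the $e_u-e_{u'}$ with $u,u'$ in one $x$-run, together with $\pm(f_1+\dots+f_n)$ if $\ep=1$ and $m\le2$. So $\rho(A)=s-1$ in the latter case, and $\rho(A)=s$ otherwise.
\item $A$ is solid if $\ep=1$ and $s\ge2$, or if $\ep=-1$ and $n\ge3$. In these cases neither $A$ nor $B$ has a vector of norm $1$. Otherwise $A$ is $\mathsf A_{n-1}\oplus\langle m\rangle$, $\langle m+4\rangle$ or $\langle b_1+2\rangle\oplus\langle b_2+2\rangle$, and has no solid summand.
\item $\Theta^\perp$ is solid.
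\item If $A$ and $B$ are both solid, that is, if the monodromy is generic, then neither $(A,B)$ nor $(B,A)$ is a theta pair.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vectors of $A$ with all $t_i=0$ form $\bigoplus\mathsf A_{|X_i|-1}$. If the sequence $(t_i)_{i\in\Z}$ is not constant, then
\begin{equation}\label{eq:norm}
|\xi|^2\ge\sum_{i=1}^s|Z_i|t_i^2+\sum_{i=1}^s|t_i-t_{i-1}|\ge\min_i|Z_i|+2.
\end{equation}
If it is a nonzero constant, then $\ep=1$, and either $\xi=\pm\sum f_i$ or $|\xi|^2\ge m+2$.

(2) The three listed forms are read off from \eqref{eq:standard}; they occur for $\ep=1$, $s=1$ and for $\ep=-1$, $n=1,2$. In the other cases, by (1), only indecomposability needs proof. Suppose that a vector with entries in $\{0,\pm1\}$ is a sum of two orthogonal integer vectors. Their entrywise products are all non-positive and have sum zero, so their supports are disjoint. If $v_i$ splits in this way within $A$, then by \eqref{eq:runs} one part vanishes at all $z$-positions, and has sum zero on each $x$-run. That part is a subsum of $g_i-g_{i+1}$. Since $(\ep,s)\ne(1,1)$, it is $0$ or $v_i$. So in any splitting of $A$, each $v_i$ lies in one summand. As $v_i\cdot v_{i+1}\neq0$, they all lie in the same one.

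(3) We have $\Theta^\perp=\{\xi:\xi\cdot F_i=-\xi\cdot g \text{ for all } i\}$. Its vectors with $\xi\cdot g=0$ are spanned by the roots within the blocks. The others have norm at least $4$, with equality for the vector $v$ obtained by adding one basis vector from each block to $-g$. So $\rho=1$. Neither $v$ nor a root splits orthogonally. These vectors generate, and non-orthogonality connects them all.

(4) Suppose that $(A,B)$ is a theta pair. Then $n=3$ and $\rho(B)=1$, so $s=1$ and $\ep=-1$. By \eqref{eq:norm} for $B$, every vector of $B$ outside the span of the roots has norm at least $n+2=5$. But $|v|^2=4$. The other case is symmetric.
\end{proof}

\begin{lem}\label{lem:defect}
The defect of $P(w,1)$ is $0$, and that of $P(w,-1)$ is at most $1$.
\end{lem}

\begin{proof}
If $n=1$, then $v_1$ is $f_1$ or $2g_1+f_1$. Every class is covered, except that of $\chi=v_1$ when $\ep=-1$. That class is reached by changing one entry of a vertex to $3$.

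Let $n\ge2$, so that $|v_i|^2=b_i+2$, and fix a class. Among its short covectors choose $\chi$ with the largest sum of coordinates in the basis $v_1,\dots,v_n$. Put $\chi_i=\chi\cdot v_i$. If $\chi_i=-|v_i|^2$, then $\chi+2v_i$ would also be short. Hence $-b_i\le\chi_i\le b_i+2$ and $\chi_i\equiv b_i \pmod 2$, for $1\le i\le n$. Call $i$ \emph{high} if $\chi_i=b_i+2$, and \emph{low} if $\chi_i<b_i$.

By \eqref{eq:standard}, $\chi$ is the projection of a vertex if there are signs $\sigma_1,\dots,\sigma_{n+1}$ with
\[\sigma_{n+1}=\ep\sigma_1,\qquad|\chi_i-\sigma_i+\sigma_{i+1}|\le b_i\quad(1\le i\le n).\]
The inequalities hold if the signs fall from $1$ to $-1$ exactly at the high indices, and rise only at low indices.

Suppose $\ep=1$, and order the indices cyclically. If there is a high index, then there is a low one, since $v_1+\dots+v_n$ has norm $m$. If $i\ne j$ are successive high indices with no low index between them, then $v=v_i+\dots+v_j$ has $\chi\cdot v=4+b_i+\dots+b_j>|v|^2$, which is impossible. So the signs exist.

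Suppose $\ep=-1$. If there is no high index, change sign just once, at an index with $b_i>0$, rising if $i$ is low and falling if not. Otherwise the same inequality puts a low index between successive high indices $i<j$, unless $(i,j)=(1,n)$. We may then start at $\sigma_1=1$ and end at $\sigma_{n+1}=-1$. This leaves only the covector $(b_1+2,b_2,\dots,b_{n-1},b_n+2)$. Lower its $i$th value by $2$, for some $i$ with $b_i>0$. The signs now exist, and give a vertex. Adding $2$ to one entry in the support of $f_i$ gives a vector of norm at most $\ell+8$ that projects to $\chi$. Lemma \ref{lem:cube} finishes the proof.
\end{proof}

\subsection{Rigidity}

\begin{lem}\label{lem:rigid}
Let $P(w,\ep)=(A,B)$ with $A$ solid. Let $Q$ be a lattice pair of defect at most $1$ whose first member is isometric to $A$. Delete the coordinates that vanish on this member. Then either $Q$ becomes isomorphic to $P(w,\ep)$, or $\ep=-1$, $n=3$ and $Q$ becomes a theta pair with $\rk\Theta^\perp=m+1$.
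\end{lem}

\begin{proof}
Call $v\in A$ \emph{flat} if its entries in $Q$ lie in $\{0,\pm1\}$. We claim that $v$ is flat whenever its entries in $P(w,\ep)$ lie in $\{0,\pm1\}$ and at least one of them is zero.

Indeed, in $P(w,\ep)$ there are then two vertices that agree with $v$ on its support and differ in just one entry. Their projections are short. They lie in different classes, because $A\oplus B$ has no vector of norm $1$. At least one of these classes is covered in $Q$. By Lemma \ref{lem:cube}, some vertex $\eta$ of $Q$ has $\eta\cdot v=|v|^2$. So the absolute values of the entries of $v$ in $Q$ sum to at least the sum of their squares. This proves the claim.

From now on, supports refer to $Q$. By the claim, each $v_i$ and each $v_i+v_{i+1}$ is flat. (When $n=2$ we have $\ep=1$ and $b_1,b_2>0$.) So $v_i$ and $v_{i+1}$ have opposite signs on all their common coordinates, and there are $-v_i\cdot v_{i+1}$ of these. If $n=2$ there are two, and the $v_i$ have the form \eqref{eq:standard}. If $n\ge3$ there is one. We then obtain \eqref{eq:standard} provided that no coordinate lies in three supports and that cyclically non-adjacent $v_i$ have disjoint supports.

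Let $n=3$. A coordinate in all three supports has alternating signs on $v_1,v_2,v_3$ and $v_4=\ep v_1$. So if there is one, then $\ep=-1$, and $v_1,-v_2,v_3$ exhibit a theta pair with blocks of sizes $b_i+1$.

Let $n\ge4$, and let $i,j$ be non-adjacent. If $v_i+v_j$ is flat, then $v_i\cdot v_j=0$ forces the supports to be disjoint. By the claim, it is flat unless $n=4$ and the other two $b$'s vanish. So after a cyclic shift we may assume that $n=4$, that $b_2=b_4=0$, and that the supports of $v_1$ and $v_3$ meet. Those of $v_2$ and $v_4$ are disjoint, as $b_1+b_3>0$. Since $v_1\cdot v_3=0$, these two vectors have equal signs on as many coordinates as they have opposite signs.

The vector $v_1+v_2+v_3$ is flat, so any coordinate where $v_1$ and $v_3$ have equal signs is the one shared by $v_1$ and $v_2$. Likewise, any coordinate where $v_3$ and $v_5=\ep v_1$ have equal signs lies in the support of $v_4$. It follows that $\ep=-1$ and, in suitable signed coordinates,
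\[v_1=p-q+f_1,\quad v_2=-p+p',\quad v_3=p+q+f_3,\quad v_4=-q+q',\]
where $f_i$ is a sum of $b_i$ further basis vectors. The basis $(v_1,\,-v_4,\,v_2+v_3+v_4,\,-v_2)$ now has the form \eqref{eq:standard}, with $(g_1,g_2,g_3,g_4)=(p,q,q',-p')$.
\end{proof}

\begin{lem}\label{lem:word}
Suppose that $P(w,\ep)$ and $P(w',\ep')$ are isomorphic and come from generic monodromies. Then the cyclic words $w$ and $w'$ agree up to reversal.
\end{lem}

\begin{proof}
The ranks give $n$ and $m$. By Lemma \ref{lem:structure}(1), the root system of $A$ is $\bigoplus\mathsf A_{|X_i|-1}$, with one more $\mathsf A_1$ exactly when $m=2$. Together with $n$, this gives the multiset of lengths $|X_i|$, and hence $s$. Similarly $B$ gives the lengths $|Z_i|$. This suffices when $s\le2$.

Let $s\ge3$. Two positions lie in one $x$-run (or $z$-run) exactly when they support a root of $A$ (or $B$). So the isomorphism induces a bijection of runs. It preserves lengths, and preserves the letter of each run of length at least $2$. It also preserves, up to sign, the vector $\sum_{u\in R}e_u$ of a run $R$, since this spans the orthogonal complement in $\Z^R$ of the roots supported in $R$.

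As functionals on $A$, these vectors are $|Z_i|t_i$ and $t_i-t_{i-1}$, and $t_1,\dots,t_s$ are independent. So the linearly dependent triples of runs are the $\{Z_{i-1},X_i,Z_i\}$, together with $\{X_1,X_2,X_3\}$ if $s=3$ and $\ep=1$. The bijection preserves dependent triples.

If there are just $s$ triples, then each $Z_i$ lies in two and each $X_i$ in one. The bijection therefore preserves letters and adjacency, as required. Otherwise the six runs form a hexagon, and two runs are opposite exactly when no triple contains both. Each opposite pair consists of an $x$-run and a $z$-run, and the bijection can exchange their letters only if both have length $1$. So the three ordered pairs of lengths $(|X_i|,|Z_{i+1}|)$ are determined up to permutation. Every such permutation is realized by a rotation or reversal of the word.
\end{proof}

\subsection{Manifolds}

\begin{lem}\label{lem:glue}
Let $h=\Delta^kw$ and $h'=\Delta^{k'}w'$ be pseudo-Anosov, with standard pairs $P=(A,B)$ and $P'=(A',B')$. If $M(h)\cong M(h')$, then there are lattice pairs $(A,B')$ and $(B,A')$, whose defects sum to $\df P+\df P'$.
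\end{lem}

\begin{proof}
Consider Simone's surgery diagram of $M(h)$. With suitable orientations, minus its linking matrix is the Gram matrix of the vectors \eqref{eq:standard} for one of the two signs $\ep$. This matrix has determinant $\tr w-2\ep$, which must equal $|N(h)|$. So the sign is $(-1)^k$, and $M(h)$ bounds a $2$-handlebody with intersection form $-A$.

The inverse of $h'$ is conjugate to $\Delta^{-k'}$ times the word $w'$ read backwards with its letters exchanged. So $-M(h')$ bounds a $2$-handlebody with form $-B'$. The union of the two is closed, smooth and negative definite, so its form is diagonalizable by Donaldson's theorem \cite{Don}. Each piece has torsion-free $H^2$, so $A$ and $B'$ are primitive. They are thus orthogonal complements of each other. The pair $(B,A')$ arises in the same way. Both sums of defects equal $D(A)+D(B)+D(A')+D(B')$.
\end{proof}

\begin{prop}\label{prop:generic}
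If $h$ is generic and $M(h)\cong M(h')$, then $K(h)\cong K(h')$.
\end{prop}

\begin{proof}
As $|N(h')|\ge5$, the monodromy $h'$ is pseudo-Anosov. By Lemmas \ref{lem:defect} and \ref{lem:glue}, one of $(A,B')$ and $(B,A')$ has defect at most $1$. The two cases are symmetric, so say it is $Q=(A,B')$. By Lemma \ref{lem:rigid}, $B'$ is the sum of some $\Z^r$ and a solid lattice, either $B$ or $\Theta^\perp$. By Lemma \ref{lem:structure}(2), $B'$ is solid and $r=0$. Thus $Q$ is isomorphic to $P$, or is a theta pair with $\rk B'=m+1\ge4$.

Now apply Lemma \ref{lem:rigid} to $(B',A)$. No coordinates are deleted, since $A$ has no vector of norm $1$. If $(B',A)$ were a theta pair, then $\rk B'=3$, so $Q$ would be isomorphic to $P$, contrary to Lemma \ref{lem:structure}(4). So $Q$ is isomorphic to $P'$. Then $A'$ is isometric to $A$, so $h'$ is generic. By Lemma \ref{lem:structure}(4) again, $Q$ is not a theta pair. Hence $P$ and $P'$ are isomorphic.

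By Lemma \ref{lem:word}, $K(h')\cong K(\Delta^{k'}w)$. The order of $H_1$ gives $k'\equiv k\pmod2$, and then \eqref{eq:walker} gives $k'=k$.
\end{proof}

\section{Elementary and Degenerate Monodromies}\label{sec:special}

All the pairs of Table \ref{table} arise in this section. We call two monodromies \emph{related} if their knots are equivalent or are joined by a chain of those pairs. This relation is preserved by inverting both monodromies.

\subsection{Rational homology spheres}
To an elementary monodromy we assign \emph{data} $(k,\Psi,N)$. For $\Delta^kx^m$ with $k$ odd, the data are $(k,m,4)$. For $\Delta^{2j}x^ay^b$ they are
\[(2j+\tau,\ a+b-6\tau,\ ab),\qquad \tau=\tfrac12(\sgn a+\sgn b).\]
In both cases $N=N(h)$ and $\omega(h)=\Psi+6k$, and $k$ is odd exactly when $N>0$. Inversion negates $k$ and $\Psi$.

\begin{lem}\label{lem:data}
Elementary monodromies with the same data are conjugate.
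\end{lem}

\begin{proof}
If $N=4$, then both are conjugate to $\Delta^kx^\Psi$, by \eqref{eq:conj}. Otherwise both have the form $\Delta^{2j}x^ay^b$. If they have the same $\tau$, then the data give $j$ and $\{a,b\}$. If not, their exponents are $(a,b)$ and $(-a',-b')$, for positive integers with $ab=a'b'$ and $a+b+a'+b'=12$. So either $\{a,b\}=\{a',b'\}$ has sum $6$, or these sets are $\{1,6\}$ and $\{2,3\}$. By \eqref{eq:conj}, both monodromies are then conjugate to the same $\Delta^kw$, where $w$ is $xz$, $x^2z^2$, $xzxz$, $x^2z$ or $xz^2$.
\end{proof}

Let $\kappa$ be the Euler characteristic of reduced Heegaard Floer homology, graded so that the towers are even. Let $d$ be the correction term. The first formula below is included for completeness; Mochizuki \cite{Moc} has studied $\lambda$ for general genus one open books.

\begin{lem}\label{lem:invariants}
If $h$ has data $(k,\Psi,N)$, then $M(h)$ satisfies
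\[-24\lambda=\Psi+\frac{2(\Psi+6k)}N,\qquad
\kappa=\begin{cases}k/2&(k\text{ even}),\\ (\sgn k-k)/2&(k\text{ odd}).\end{cases}\]
If $|k|\ge2$, then the reduced homology is nonzero in exactly one spin$^c$ structure. There $4d=\Psi$ for $k$ even, and $4d=\Psi+4\sgn k$ for $k$ odd.
\end{lem}

\begin{proof}
For $\Delta^{2j}x^ay^b$, the first formula follows from \eqref{eq:walker}, additivity, and $-24\lambda(L_a)=a-3\sgn a+2/a$. The manifolds $M(\Delta x^m)$ are the $-1/m$ surgeries on $\alpha\subset M(\Delta)$, measured from the page framing. They all have $|H_1|=4$, so this framing is the rational longitude. The Dedekind sums in Walker's formula \cite{Wal} then vanish, and $\lambda$ is affine in $m$. The values for $\Delta x^{-1}\sim x^4y$ and $\Delta x^{-2}\sim x^2y^2$ give $\lambda(M(\Delta x^m))=-(m+2)/16$. Now use \eqref{eq:walker}.

The rest restates Baldwin's computation \cite[Proposition 3.3 and Sections 4--6]{Bal}. After inverting if necessary, $h=\Delta^{2j}h_0$, where either
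\begin{itemize}
\item $h_0$ is $\Delta x^m$, or $x^ay^b$ with $a,b>0$; let $T$ be the right-handed trefoil and $d_0=(\omega(h_0)-2)/4$; or
\item $h_0=x^ay^b$ with $ab<0$; let $T$ be the figure-eight knot and $d_0=\omega(h_0)/4$.
\end{itemize}
Baldwin shows that $HF^+(M(h))$ is $HF^+(S^3_{-1/j}(T))$, shifted in degree by $d_0$, in one spin$^c$ structure, and has no reduced part in the others. For $S^3_{-1/j}(T)$ we have $\kappa=\lambda+d/2$, where $d=-2$ for the trefoil with $j<0$, and $d=0$ otherwise \cite{OS}. Since $\lambda=-j$ for the trefoil and $\lambda=j$ for the figure-eight knot, the formulas follow.
\end{proof}

\begin{prop}\label{prop:elementary}
If $h,h'$ are elementary and $M(h)\cong M(h')$, then $h$ and $h'$ are related.
\end{prop}

\begin{proof}
By Lemma \ref{lem:data} we may assume that the data $(k,\Psi,N)$ and $(k',\Psi',N')$ differ. We have $|N|=|N'|$, and we compare the invariants of Lemma \ref{lem:invariants}.

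\smallskip\noindent\emph{Case 1}. $N=N'$.

Here $k\equiv k'\pmod 2$, so $\kappa$ gives $k=k'$ or $\{k,k'\}=\{1,-1\}$. If $k=k'$, then $\Psi\ne\Psi'$, and $\lambda$ gives $N=-2$. The correction term then forces $k=0$. The monodromies are $x^2y^{-1}$ and $xy^{-2}$, which are related by rows (1) and (2).

If $k=1$ and $k'=-1$, then $\lambda$ gives $(N+2)(\Psi'-\Psi)=24$. So $N\in\{1,2,4,6,10,22\}$. For $N=4$ we get row (3). For the other values, $\Psi$ and $\Psi'$ have the form $\pm(a+b-6)$ with $a,b>0$ and $ab=N$. For $N=1,2$ the only solution is $h\sim x^Ny$, $h'\sim x^{-N}y^{-1}$, and these are related by rows (1) and (2). For $N=6,22$ both $\Psi$ and $\Psi'$ are odd, but so is $24/(N+2)$, which is impossible. For $N=10$ we have $\Psi,\Psi'\in\{\pm1,\pm5\}$, so $(\Psi,\Psi')=(-1,1)$. This is row (5).

\smallskip
In the remaining cases we may assume $N=-N'=p>0$ and, after inverting, $k>0$. Then $\kappa$ gives $k'=1-k$, and $\lambda$ gives
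\begin{equation}\label{eq:opposite}
(p-2)\Psi'=(p+2)\Psi+12.
\end{equation}

\smallskip\noindent\emph{Case 2}. $k=2j+1$ with $j\ge1$.

The correction terms give $\Psi'=\Psi+4$, so $\Psi=p-5$ and $\Psi'=p-1$. By Lemma \ref{lem:data}, $h\sim\Delta^{2j}x^py$ and $h'\sim\Delta^{-2j}x^py^{-1}$. Surgeries $1$ and $-1/j$ on two Borromean rings turn the third into the twist knot $J$ with $2j+2$ crossings. So \eqref{eq:borromean} gives $S^3_p(J)\cong-S^3_{-p}(J)$. By Ito \cite[Corollary 1.3]{Ito}, such a homeomorphism forces the degree three Vassiliev invariant $v_3(J)$ to vanish. When $v_3$ is normalized to be $\pm1$ on the trefoils, $|v_3(J)|=j(j-1)/2$. Hence $j=1$, which is row (4).

\smallskip\noindent\emph{Case 3}. $k=1$.

Now $h'\sim x^{n'}z^{m'}$ with $n',m'>0$. If $p=4$, then \eqref{eq:opposite} gives $(\Psi,\Psi')=(-1,3)$, $(-2,0)$ or $(-3,-3)$. The first two lie in rows (1) and (2). In the third, row (3) takes $\Delta x^{-3}$ to $\Delta^{-1}x\sim x^{-4}y^{-1}$, and row (1) takes this to $h'$.

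If $p\neq4$, then $h$ is conjugate to $x^ay^b$ or $\Delta^2x^{-a}y^{-b}$, with $a,b>0$. In the first case $L_a\#L_b\cong L_{n'}\#L_{-m'}$. Recall that $L_u\cong L_v$ only if $u=v$ or $|u|=|v|\le2$. So by uniqueness of prime decompositions, $h$ and $h'$ are related by rows (1) and (2).

In the second case, $p\le3$ is impossible, since the right side of \eqref{eq:opposite} would exceed $12$ while $|\Psi'|\le2$. So $p\ge5$. By \eqref{eq:conj}, $h\sim\Delta w$ with $n\le2$, and $A=\langle a\rangle\oplus\langle b\rangle$ up to a summand $\langle1\rangle$. If $m\le2$, then \eqref{eq:conj} returns us to the first case. Suppose $m\ge3$, so that $B$ is solid. By Lemmas \ref{lem:defect} and \ref{lem:glue}, $(B,A')$ has defect at most $1$, where $A'=\mathsf A_{n'-1}\oplus\langle m'\rangle$. As $A'$ has no solid summand, Lemma \ref{lem:rigid} shows that it is isometric to some $A\oplus\Z^r$. Hence $n'\le2$ and $\{n',m'\}=\{a,b\}$. But then $M(h')\cong L_{-a}\#L_{-b}=M(\Delta^{-2}h)$, contrary to \eqref{eq:walker}.
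\end{proof}

\subsection{Manifolds with infinite first homology}

\begin{prop}\label{prop:degenerate}
The manifold $M(\Delta^{2j}x^m)$ is irreducible if $j\neq0$. If $h,h'$ are degenerate and $M(h)\cong M(h')$, then $h$ and $h'$ are related.
\end{prop}

\begin{proof}
Let $h=\Delta^{2j}x^m$ and $h'=\Delta^{2j'}x^{m'}$ be distinct. First homology gives $|m|=|m'|$. If $j\neq0$, cut $M(h)$ along the torus $\alpha\times S^1$. The result is a Seifert fibered space $V$ over the annulus, in which the binding has multiplicity $|j|$ and all other fibers are regular. The fibers from the two sides of the torus meet $|m|$ times. So $M(h)$ is irreducible, and $h$ and $h'$ fall into the same one of the following cases.

If $j=0$, then $M(h)=L_m\#(S^2\times S^1)$. So $m'=-m$ and $|m|\le2$, which is row (1) or (2) with $n=0$.

If $j\ne0$ and $m=0$, then $M(h)$ is Seifert fibered over the torus. Its Euler number is $1/j$, up to a universal sign. So $j=j'$, a contradiction.

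If $|j|=1$ and $m\neq0$, then $M(h)=Y(m,-j,0)$ is the torus bundle with monodromy $x^my^{-j}$, of trace $2+mj$. Its fibration is unique, since $b_1=1$. So we may take $j=-1$ and $(j',m')=(1,-m)$, and then $x^my$ and $x^{-m}y^{-1}$ are conjugate modulo $\Delta^2$. Exponent sums give $m\equiv-1\pmod6$. If $m<0$, the two words in normal form are $xz^{|m|}$ and $x^{|m|}z$. If $m\ge5$, they are $x^{m-4}z$ and $xz^{m-4}$. Hence $m=-1$, which is row (4) with $n=0$, or $m=5$, which is row (6).

If $|j|\ge2$ and $m\ne0$, then $V$ is the only JSJ piece, its fibration is unique, and $|j|=|j'|$. Fill each boundary torus of $V$ along the fiber from the other side. This gives a Seifert fibered space over the sphere, whose three marked fibers have invariants $1/j,1/m,1/m$, up to a universal sign. Therefore
\[\frac1j\equiv\frac1{j'},\quad \frac1m\equiv\frac1{m'}\pmod 1,\qquad \frac1j+\frac2m=\frac1{j'}+\frac2{m'}.\]
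The equation forces $(j',m')=(-j,-m)$ and $|m|=2|j|$. The second congruence forces $|m|\le2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:count}]
The theorem follows from Propositions \ref{prop:generic}, \ref{prop:elementary} and \ref{prop:degenerate}, and the Appendix. In rows (1)--(6), the exponent sums differ by $2,4,8,26,10,14$, so the two knots of each pair are inequivalent.

It remains to see which manifolds occur twice in the table. In row (3), $\lambda=-n/16$. The manifold is $\RP\#\RP$ for $n=0$, is $L_{\pm4}$ for $n=\pm1$, and is otherwise a prism manifold \cite[Section 3.3]{IR}. The manifolds of rows (4) and (6) are the only aspherical ones in the table, and are told apart by $H_1$ and $\kappa$. Also $L(10,3)\not\cong L_{\pm10}$. So the only repetitions are the following, where we list the knots by their monodromies:
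\begin{align*}
S^3&:\ xy,\ xy^{-1},\ x^{-1}y^{-1}; & \RP&:\ x^2y,\ x^2y^{-1},\ x^{-2}y,\ x^{-2}y^{-1};\\
L_4&:\ x^4y,\ x^4y^{-1},\ \Delta^{-1}x^3; & \RP\#\RP&:\ x^2y^2,\ x^2y^{-2},\ x^{-2}y^{-2};
\end{align*}
and $L_{-4}$, the mirror image of $L_4$. In each list the exponent sums are distinct.
\end{proof}

\begin{rem}\label{rem:differences}
These lists show that the exponent sums of inequivalent GOF-knots in one manifold differ by $2$, $4$, $6$, $8$, $10$, $14$ or $26$. The difference $4$ occurs only for row (2) and for the two trefoils. The difference $8$ occurs only for row (3).
\end{rem}

\section{Crossing Changes and Twists}\label{sec:twists}

\subsection{Sequences of twists}
A twist does not change the free homotopy class of a knot, and homotopic knots are related by classical crossing changes. So we must decide which pairs are homotopic, up to homeomorphism.

\begin{lem}\label{lem:homotopy}
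Let $K,K'\subset M$ be a pair from row {\rm(4)} or {\rm(6)}. No orientation preserving homeomorphism of $M$ takes $K$ to a knot that is homotopic to $K'$ with either orientation.
\end{lem}

\begin{proof}
First take row (6), or row (4) with $n=0$. Then $M$ is a torus bundle with Anosov monodromy $\phi$, and $K'$ is the mirror image of $K$. For $\gamma$ in the fiber group $\Z^2$, let $I(\gamma)$ be the intersection number $\gamma\cdot\phi(\gamma)$. Reversing the orientations of both base and fiber does not change $I$. So $I$ is invariant under conjugation, inversion and orientation preserving homeomorphisms, and it changes sign with the orientation of $M$. The knot $K$ is the commutator of two generators of the nonabelian group $\pi_1(M)$, so it is a nonzero element of $\Z^2$. As $\phi$ is Anosov, $I(K)\neq0$. Thus $I(K')=-I(K)\neq I(K)$.

Now take row (4) with $n\ne0$. By the Appendix, the two knots are $\alpha$ and $\beta$ on fibers of the figure-eight knot. Its monodromy acts on $\pi_1(F)$ by $\alpha\mapsto\alpha\beta$, $\beta\mapsto\beta\alpha\beta$. Suppose that a homeomorphism $f$ as in the statement exists.

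If $|n|=4$, then $f$ lifts to the unique double cover of $M$. The $5$-torsion in the first homology of this cover is the cokernel of $(xz)^2-I$. It is $\Z/5$, generated by $\alpha$, with $\beta=\pm2\alpha$, and the deck transformation acts on it by $-1$. So the lifts of $\alpha$ and of $\beta$ have opposite nonzero self-linking numbers in $\frac15\Z/\Z$. This is impossible, because the lift of $f$ preserves the linking form.

Otherwise $M$ is hyperbolic, or is Seifert fibered over one of the hyperbolic orbifolds $S^2(2,3,7)$, $S^2(2,4,5)$, $S^2(3,3,4)$ \cite[Chapter 4]{Thu}. Let $\theta:\pi_1(M)\to PSL(2,\mathbb C)$ be the holonomy of $M$ or of the orbifold. Its image is not solvable. By Mostow rigidity, or the rigidity of triangle groups, $\theta\circ f_*$ is conjugate to $\theta$ in $PSL(2,\mathbb C)$. Lift $\theta$ to $SL(2,\mathbb C)$ on the figure-eight knot group, and let $X,Y,Z$ be the traces of $\alpha,\beta,\alpha\beta$. Then $X=\pm Y$. Invariance under the monodromy gives $X=Z$ and $Y=YZ-X$. Hence $X=Y=Z\in\{0,2\}$. So $\theta(\pi_1(F))$ is a Klein four-group or is reducible. Either way the image of $\theta$ is solvable, a contradiction.
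\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sequences}]
Clearly (b) implies (a). Assume (a). By Theorem \ref{thm:main}, the lists in its proof, and Lemma \ref{lem:homotopy}, the knots form the pair (5) or are joined by rows (1)--(3). The lists also show that two steps suffice. This is (c).

Assume (c). The pairs in rows (1)--(3) are joined by generalized crossing changes \cite{IR}, and so by classical ones. The knots of row (5) are null-homologous in a lens space, so they are homotopic. This gives (b).
\end{proof}

\subsection{Null-homologous twists}
As in \cite{BIRS,IR}, we reduce to surgery in a product. We use two results.

Gabai \cite[Corollary 2.4]{Gab} proved the following. In a Haken manifold bounded by tori, a norm minimizing surface that misses one boundary torus stays norm minimizing after all but at most one filling of that torus.

Ni \cite[Theorem 1.1 and Proposition 1.4]{Ni} proved the following. Suppose that a nontrivial surgery on $L\subset F\times I$ gives a product again. Then after an isotopy, one of two cases holds.
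\begin{itemize}
\item $L$ is a simple closed curve $c$ in $F$. The slope is $-1/r$ measured from the page framing, and the monodromy changes by $D_c^r$.
\item $L$ projects to $F$ with one crossing. The slope is the blackboard framing, and the monodromy changes by $(D_{c_1}^2D_{c_2}^2D_{c_3}^{-1})^{\pm1}$, according to the sign of the crossing. Here $c_1,c_2,c_3$ bound a neighborhood of the projection, with $c_1,c_2$ parallel to its two loops.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:twists}]
If $L$ lay in a ball missing $K$, it would bound a disk in that ball. So the exterior of $K\cup L$ is irreducible. Since the twist is null-homologous, $K$ has a Seifert surface missing $L$. Choose one of least genus. By Gabai's theorem it is norm minimizing for $K$ or for $K'$. So it has genus one, and is a fiber $F$ for both. Thus Ni's theorem applies. Let $h$ and $h'$ be the monodromies.

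Suppose first that $L=c\subset F$. Then $c$ is not contractible. If the page framing is $f$, measured from the disk framing, then $f-1/r=-1/q$. If $f=0$, then all the monodromies $D_c^ih$, $i\in\Z$, give the manifold $M$, contrary to Corollary \ref{cor:count}. So $r=-q\in\{\pm1,\pm2\}$. The exponent sum changes by $r$ if $c$ is nonseparating, and by $12r$ otherwise. By Remark \ref{rem:differences}, $c$ is nonseparating and $|r|=2$. It follows that surgery along the disk framing gives $M(D_c^{r/2}h)$.

Otherwise $L$ has one crossing which cannot be removed, so $c_1$ and $c_2$ are not contractible. If exactly one of them is boundary parallel, the exponent sum changes by $\pm25$. If both are, it changes by at least $36$. Both are excluded by Remark \ref{rem:differences}. So $c_1$ and $c_2$ are parallel to a nonseparating curve $c$, and $c_3$ is contractible or boundary parallel.

In every case the exponent sum changes, so $K\not\cong K'$. After reversing the twist if necessary, we are in one of three cases.

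\smallskip\noindent\emph{Case 1}. $L=c$ and $h'=D_c^{-2}h$.

Put $g=D_c^{-1}h$. Then $M(g)=M\#(S^2\times S^1)$. By Proposition \ref{prop:degenerate} we may conjugate so that $g=x^n$, and then $M\cong L_n$. If $n\neq0$, then \eqref{eq:trace} gives $|c\cdot\alpha|=1$, so a power of $x$ takes $c$ to $\beta$. If $n=0$, we may conjugate $c$ to $\beta$ freely. So we can arrange $(h,c)=(yx^n,\beta)$.

\smallskip\noindent\emph{Case 2}. $c_3$ is contractible and $h'=D_c^{-4}h$.

The two trefoils have the same $N$, and $xy$ preserves no nonseparating curve. So Remark \ref{rem:differences} gives $h\sim y^2x^n$ and $h'\sim y^{-2}x^n$. If $n=0$, then $h$ preserves $c$, so $h=D_c^2$.

If $n\neq0$, put $g=D_c^{-2}h$. Then $N(g)=0$. The knot $L$ is the $(2,1)$-cable of $c$ in the page framing, so surgery along its cabling slope gives $\RP\#M(g)$ \cite[Section 7]{Gor}. This manifold has $b_1>0$ while $b_1(M)=0$, so the slope is the disk framing. Hence $M(g)$ contains a nonseparating sphere. By Proposition \ref{prop:degenerate} and exponent sums, we may take $g=x^n$. Again \eqref{eq:trace} gives $|c\cdot\alpha|=1$. So for every $n$ we can arrange $(h,c)=(y^2x^n,\beta)$.

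\smallskip\noindent\emph{Case 3}. $c_3$ is boundary parallel and $h'=\Delta^{-2}D_c^4h$.

By Remark \ref{rem:differences} we may take $h=\Delta x^{n-2}$, and $N(h')=N(h)$. So $h$ preserves $c$. Then $c=\alpha$ or $h$ is central, and we can arrange $(h,c)=(\Delta x^{n-2},\alpha)$.

\smallskip
The three cases give the pairs of rows (1), (2) and (3). The exponent sums of $K$ and $K'$ determine the case and $n$. In each case $c$ determines $L\subset F\times I$ and its slope. So there is at most one equivalence class of such twists from $K$ to $K'$. The generalized crossing change of \cite{IR} is one of these twists, so it is equivalent to ours.
\end{proof}

\section*{Appendix}

We check that the two knots in each row of Table \ref{table} lie in the stated manifold. For rows (1)--(3) this is in \cite{IR}.

For row (4), the manifolds are $Y(n,1,-1)$ and $Y(n,-1,1)$, by \eqref{eq:borromean}. Both equal $Y(1,-1,n)$, which is $n$-surgery on the figure-eight knot $K(xy^{-1})$. The two bindings become the cores of the first two solid tori, that is, $\alpha$ and $\beta$. That a surgery on this knot can doubly cover $S^3$ with two different branch sets goes back to Takahashi \cite{Tak}.

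For rows (5) and (6), formula \eqref{eq:conj} gives $x^5y\sim\Delta xz\sim\Delta^2x^{-5}y^{-1}$, as Baker also observed \cite{Bak}. So $K(x^5y)$ and $K(x^{-5}y^{-1})$ have the same oriented exterior, and a slope $r$ on the first corresponds to the slope $r/(1-r)$ on the second. Taking $r=2$ and $r=0$, and permuting the rings, we get
\[Y(5,2,1)\cong Y(-5,-2,-1),\qquad Y(5,0,1)\cong Y(-5,0,-1).\]
By \eqref{eq:borromean} these are the required homeomorphisms. The second manifold is $0$-surgery on $K(x^5y)$, which is the torus bundle of trace $-3$. The first is $5$-surgery on $K(x^2y)$. As $(x^2y)^4=\Delta^2$, the exterior of this knot is Seifert fibered over a disk with two cone points, with fiber slope $4$. So $5$-surgery gives a lens space of order $10$. It admits an orientation reversing homeomorphism, so it is $L(10,3)$.

\end{document}
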